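\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title{Bidirectional Evolution in Time with Unbounded Couplings:\\
Threshold for Unitarity and Cancellation of Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Hahne's bidirectional quantum mechanics, one part of a state is prescribed at the beginning of a time interval and the other part at the end. Unitarity of the resulting $S$-matrix was derived by assuming that the initial value problem has a propagator. That assumption is removed here, and a sharp threshold is found. Let $K$ be the uncoupled Hamiltonian, bounded below. If the forward--backward coupling is dominated by $cK\log K$ with $c<2/\pi$, the $S$-matrix exists on every interval, is unitary, and is the limit of the $S$-matrices with an energy cutoff. At the threshold $2/\pi$ there is a Hamiltonian, self-adjoint in the indefinite metric, whose Schr\"odinger equation has no nonzero solution on any interval. As an application, the bidirectional $\phi^4$ model in one space dimension, with a localized interaction, is shown to be unitary without an ultraviolet cutoff. On a lattice of $N$ sites in any dimension, the proposed cancellation of vacuum energy is proved without perturbation theory: on an interval of length $T$ the expected energy is $O(e^{-\gamma NT})$, with $\gamma$ independent of $N$. The bound holds for every input, so the energy of matter cancels along with that of the vacuum.
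\end{abstract}

\section{Introduction}

This report takes up two claims of the theory proposed by Hahne \cite{H1,H2}: that the map from input to output is unitary, and that the vacuum energy cancels in a model field theory. We begin by recalling his construction, with $\hbar=1$ and a time-independent Hamiltonian.

States belong to a Hilbert space $\HH=\HH^F\oplus\HH^B$, whose summands evolve forward and backward in time. Besides the Hilbert product $\ip{\Phi}{\Psi}$ there is an indefinite product
\[
(\Phi,\Psi)=\ip{\Phi}{M\Psi},\qquad M=\begin{bmatrix}I&0\\0&-I\end{bmatrix}.
\]
The equation of motion is
\begin{equation}\label{schr}
i\dot\Psi=H\Psi,\quad H=K+V,\quad
K=\begin{bmatrix}H^{FF}&0\\0&H^{BB}\end{bmatrix},\quad
V=\begin{bmatrix}0&H^{FB}\\H^{BF}&0\end{bmatrix}.
\end{equation}
One requires $H^\dagger=MHM$, so that $K$ is Hermitian and $V$ is anti-Hermitian. The uncoupled energies are bounded below in both subspaces. On an interval $[0,T]$ the input and output are
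\[
\Psi_{\rm in}=\begin{bmatrix}\Psi^F(0)\\ \Psi^B(T)\end{bmatrix},\qquad
\Psi_{\rm out}=\begin{bmatrix}\Psi^F(T)\\ \Psi^B(0)\end{bmatrix}.
\]
Since $(\Psi,\Psi)$ is conserved,
\begin{equation}\label{iso}
\|\Psi_{\rm out}\|=\|\Psi_{\rm in}\|.
\end{equation}
When $\|\Psi_{\rm in}\|=1$, the expectation value of an observable $O$ is $(\Psi(t),O\Psi(t))$.

Equation \eqref{iso} applies to whatever solutions there may be, but does not produce any. In \cite{H1}, Sec.~2, a propagator defined on all initial vectors is assumed, and $S$ is obtained by rearranging its blocks. This rearrangement is the Potapov--Ginzburg transform \cite{AI}. The assumption is correct for bounded $V$. We shall see that it fails in the field model at the couplings for which the vacuum energy is meant to cancel.

Several lines of earlier work bear on the unbounded case. Spectra and invariant subspaces of $M$-self-adjoint block operators are studied in \cite{LS,LT}. Two-point problems of the present kind are well known for the dissipative equations of transport theory \cite{Beals,Kar}. For ill-posed initial value problems, deLaubenfels \cite{dL} constructed entire solutions by regularized contour integrals when the operator is sectorial, and deLaubenfels and Wang \cite{dLW} characterized the spectral sets that guarantee a nontrivial solution; see also Beurling \cite{Beu} on analytic extension of semigroups. We borrow the contour-integral device from that literature. Our estimate for the field model rests on complex dilation \cite{AC}, which has been used to locate eigenvalues of complex potentials in fixed dimension \cite{Sch,ABM} and is akin to the deformation of contours in lattice path integrals \cite{LOY}. To our knowledge, neither the threshold for unitarity nor the decay estimate proportional to the volume has been obtained before.

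In Sec.~2 we state the threshold theorem and derive unitarity. Sec.~3 treats the field model, and Sec.~4 lists open questions. Appendices A and C prove the two lemmas used in the text, and Appendix B constructs the example at the threshold.

\section{The threshold for unitarity}

Let $K$ be self-adjoint, bounded below, and commuting with $M$. Adding a real constant to $K$ only multiplies solutions by a phase, so we may do this freely, and we take $K\ge e$. Let $V$ be defined on $\mathcal D=\dom(K\log K)$, with $MV=-VM$ and $\ip{V\chi}{\psi}=-\ip{\chi}{V\psi}$. The \emph{logarithmic bound} $c(V)$ is the infimum of the numbers $c$ such that, for some $C$,
\[
\|V\psi\|\le c\,\|(K\log K)\psi\|+C\|\psi\|\qquad(\psi\in\mathcal D).
\]
It does not depend on the zero or the unit of energy. It vanishes whenever $V$ is bounded relative to $K$, however large the relative bound.

We realize $K+V$ on states of finite uncoupled energy. That is, $H\psi=f$ means
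\begin{equation}\label{defH}
\psi\in\dom K^{1/2},\qquad \ip{(K-V)\chi}{\psi}=\ip{\chi}{f}\quad\text{for all }\chi\in\mathcal D.
\end{equation}
A \emph{solution} is a continuously differentiable function, with values in $\dom H$, that satisfies \eqref{schr}. We say that $H$ \emph{has a unitary $S$-matrix} on $[0,T]$ if each solution is determined by its input, and the inputs and the outputs of solutions each form a dense set. By \eqref{iso}, the map $\Psi_{\rm in}\mapsto\Psi_{\rm out}$ then extends uniquely to a unitary operator $S$ on $\HH$.

Let $P_E$ be the spectral projection onto $K\le E$. The Hamiltonian $H_E=K+P_EVP_E$ has bounded coupling, and we write $S_E$ for its $S$-matrix.

\begin{theorem}
(a) If $c(V)<\infty$, then $H^\dagger=MHM$, with equality of domains.

(b) If $c(V)<2/\pi$, then $H$ has a unitary $S$-matrix on every interval, and $S_E\to S$ strongly as $E\to\infty$.

(c) There are $K$ and $V$ with $c(V)=2/\pi$ for which \eqref{schr} has no nonzero solution on any interval of positive length.
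\end{theorem}

Thus self-adjointness in the metric and positivity of the uncoupled energies do not by themselves give a quantum theory. Part (c) is proved in Appendix B. Part (a) is contained in the following lemma, proved in Appendix A. Recall that $H$ is m-accretive if $\Re\ip{\psi}{H\psi}\ge0$ and $H+1$ is onto.

\begin{lemma}
Let $c(V)<c_1<\infty$, and add a sufficiently large constant to $K$. Then $H$ is m-accretive, $H^\dagger=MHM$, $H_E^{-1}\to H^{-1}$ strongly, and
\begin{equation}\label{res}
\|(H-z)^{-1}\|\le1\qquad\text{for}\quad \Re z\le 2+\frac{|\Im z|}{c_1\log(e+|\Im z|)}.
\end{equation}
Every $H_E$ satisfies \eqref{res} as well.
\end{lemma}

\begin{proof}[Proof of Theorem 1(b)]
Choose $c(V)<c_1<2/\pi$ and $1<p<2/(\pi c_1)$. Let $\Gamma$ be the boundary of the region in \eqref{res}, directed downward.

\emph{Construction of solutions.} If $z=re^{i\vartheta}$ lies on $\Gamma$ or to its right, then $\cot|\vartheta|\ge1/[c_1\log(e+r)]$ and $|\arg\log z|\le\pi/(2\log r)$. Hence, as $r\to\infty$,
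\[
|\arg(z\log^pz)|\le\frac\pi2-\frac{1/c_1-p\pi/2+o(1)}{\log r}.
\]
The constant $2/\pi$ enters here: our choices make $1/c_1-p\pi/2$ positive. Consequently $\Re(z\log^pz)\ge kr(\log r)^{p-1}$ for some $k>0$ and all large $r$. Since $p>1$, the function $\exp(-\epsilon z\log^pz)$ decays faster than every exponential in this region. For $\epsilon,\eta>0$ and real $t$ we may therefore put
\begin{equation}\label{J}
J(t)=\frac1{2\pi i}\int_\Gamma\frac{\exp(-itz-\epsilon z\log^pz)}{(1+\eta z)^2}\,(z-H)^{-1}dz.
\end{equation}
This operator maps $\HH$ into $\dom H$ and commutes with $H$. It satisfies
\begin{equation}\label{Jprop}
i\dot J(t)=HJ(t),\qquad MJ(t)^\dagger M=J(-t).
\end{equation}
The first identity holds because the scalar factor in \eqref{J} has zero integral, as one sees by closing $\Gamma$ on the right. The second follows from $H^\dagger=MHM$ and the symmetry of $\Gamma$.

As $\epsilon\to0$, dominated convergence shows that $J(0)$ converges in norm. Closing $\Gamma$ on the left, where \eqref{res} holds, identifies the limit as $(1+\eta H)^{-2}$. That operator tends strongly to $I$ as $\eta\to0$, since $H$ is m-accretive. We can thus choose a sequence of parameters such that
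\begin{equation}\label{Jn}
J_n(0)\to I\quad\text{strongly}.
\end{equation}

\emph{Uniqueness.} A solution with zero input has zero output by \eqref{iso}, so $\Psi(0)=0$. The vector $J_n(t-s)\Psi(s)$ is independent of $s$. Hence $J_n(0)\Psi(t)=J_n(t)\Psi(0)=0$, and $\Psi(t)=0$ by \eqref{Jn}.

\emph{Density.} Suppose that $\Phi_0,\Phi_T\in\HH$ satisfy
\begin{equation}\label{perp}
(\Psi(0),\Phi_0)=(\Psi(T),\Phi_T)
\end{equation}
for all solutions of the form $\Psi(t)=J_n(t-t_0)\chi$. Taking $t_0=T$ and using \eqref{Jprop}, we find $J_n(T)\Phi_0=J_n(0)\Phi_T$. Taking next $t_0=0$ and $\chi=\Phi_0$, we find
\[
(J_n(0)\Phi_0,\Phi_0)=(J_n(0)\Phi_T,\Phi_T).
\]
In the limit, $(\Phi_0,\Phi_0)=(\Phi_T,\Phi_T)$.

If $f\oplus g$ is orthogonal to the inputs of these solutions, \eqref{perp} holds with $\Phi_0=f\oplus0$ and $\Phi_T=0\oplus g$. Then $\|f\|^2=-\|g\|^2$, so $f=g=0$. For the outputs, use $\Phi_0=0\oplus g$ and $\Phi_T=f\oplus0$. This proves that $S$ is unitary.

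\emph{Removal of the cutoff.} Strong convergence of $H_E^{-1}$ and the uniform bound \eqref{res} give strong convergence of the resolvents on $\Gamma$. The operators \eqref{J} formed with $H_E$ therefore converge strongly to those formed with $H$. So the inputs and outputs of the solutions $J_n(t-t_0)\chi$ converge. The limiting inputs span a dense set and $\|S_E\|=1$, whence $S_E\to S$ strongly.
\end{proof}

The proof of unitarity used only m-accretivity, $H^\dagger=MHM$, and \eqref{res}. Suppose that $V$ is instead an off-diagonal anti-Hermitian form, bounded on $\dom K^{1/2}$. The form sum $H$ is then m-sectorial and satisfies $H^\dagger=MHM$ (\cite{Kato}, Ch.~VI). Its resolvent is bounded by the reciprocal of the distance to a sector of half-angle less than $\pi/2$. After a shift, \eqref{res} holds with $c_1=1/2$. We obtain the following variant.

\begin{corollary}
If $V$ is form-bounded relative to $K$, with a bound of any size, the form sum $K+V$ has a unitary $S$-matrix on every interval.
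\end{corollary}

\section{The scalar field model}

In the model of \cite{H1,H2}, all four interaction blocks are proportional to the integral $U$ of $\phi^4$. We write it as
\begin{equation}\label{model}
H=I\otimes H_0+Z\otimes U,\qquad Z=\begin{bmatrix}\zeta^F&-\xi\\ \xi&\zeta^B\end{bmatrix}.
\end{equation}
Here $H_0$ is the free Hamiltonian, the same in both subspaces, $\xi$ is real, and we assume $\zeta^F,\zeta^B>0$. Sums are form sums. We consider two versions.

(i) \emph{Continuum.} The field is massive and lives in one space dimension. We take $U=\int g(x):\!\phi(x)^4\!:dx$, with $g\ge0$ smooth and compactly supported. There is no ultraviolet cutoff.

(ii) \emph{Lattice.} Each subspace is $L^2(\mathbb R^N)$, and
\[
H_0=\tfrac12\Pi^2+\tfrac12\phi\cdot\Omega\phi,\qquad U=\sum_{j=1}^N\phi_j^4,\qquad \Pi_j=-i\partial/\partial\phi_j.
\]
The real symmetric matrix $\Omega$ satisfies $0\le\Omega\le\kappa$. For mass $m$ on a $d$-dimensional cubic lattice of unit spacing, one may take $\kappa=m^2+4d$.

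In both versions, for every $\zeta>0$, the operator $H_0+\zeta U$ is bounded below and essentially self-adjoint on $\dom H_0\cap\dom U$. For (i) this is the theorem of Nelson, Glimm and Jaffe \cite{GJ}. The lower bounds on $H_0$ and $H_0+2\zeta U$ give
\[
\pm\zeta U\le H_0+\zeta U+C_\zeta .
\]
Hence the operators $H_0+\zeta U$ have a common form domain $\mathcal V$, on which $U$ is a bounded form. By the Corollary, \emph{both versions have a unitary $S$-matrix on every interval, for every $\xi$.}

We now turn to the energy in version (ii). Put
\[
a=\tfrac12(\zeta^F+\zeta^B),\qquad \Delta=\tfrac12(\zeta^F-\zeta^B).
\]
The discriminant of $Z$ is negative when $|\xi|>|\Delta|$. For negative discriminant, Hahne argued that the two vacuum levels become a complex pair and that the expected energy is small for vacuum inputs. Define
\begin{equation}\label{gamma}
b=\sqrt{\xi^2-\Delta^2},\quad \lambda=a-ib,\quad B=2\kappa+4\pi^2,\quad
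\gamma=\min\Bigl\{\frac{b}{9|\lambda|},\frac{b}{4\pi B^{3/2}}\Bigr\}.
\end{equation}
None of these numbers depends on $N$.

\begin{theorem}
In the lattice model let $|\xi|>|\Delta|$. Then $H$ has no spectrum in $|\Im z|<\gamma N$. For $T\ge1$, every solution with $\|\Psi_{\rm in}\|=1$ satisfies
\begin{equation}\label{energy}
|(\Psi(t),H\Psi(t))|\le\frac{8\,e^{-\gamma NT}}{(1-|\Delta/\xi|)\,\gamma T}\qquad(0\le t\le T).
\end{equation}
Let $O=I\otimes O_0+Z\otimes O_1$, where $O_0,O_1$ are symmetric forms with $\pm O_k\le H_0+aU+1$. Then also
\begin{equation}\label{local}
|(\Psi(t),O\Psi(t))|\le\frac{2(1+|\lambda|)(1+4/\gamma)}{1-|\Delta/\xi|}\,e^{-\gamma NT}\qquad(1\le t\le T-1).
\end{equation}
\end{theorem}

The inputs of solutions are dense, so these expectation values and their bounds extend by continuity to all inputs. Up to constant factors, \eqref{local} covers the lattice energy density, momentum density and pressure.

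The proof uses the m-sectorial operator $h=H_0+\lambda U$. Its imaginary part is $-bU\le0$, so $W_t=e^{-ith}$, $t\ge0$, is a contraction semigroup. The absorption $bU$ vanishes at $\phi=0$, so no decay rate follows directly. One is supplied by the next lemma, proved in Appendix C.

\begin{lemma}
For all $N$ and all $T\ge1$,
\[
\|W_T\|\le e^{-\gamma NT},\qquad \|hW_T\|\le\frac{4}{\gamma T}\,e^{-\gamma NT}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem 2]
Let $\omega=(\Delta+ib)/\xi$, so that $|\omega|=1$. The vectors $1\oplus\omega$ and $1\oplus\bar\omega$ are eigenvectors of $Z$ with eigenvalues $\lambda$ and $\bar\lambda$. The substitution
\[
\Psi^F=u+v,\qquad\Psi^B=\omega u+\bar\omega v
\]
turns $H$ into $h\oplus h^\dagger$. By Lemma 2 the spectrum of $h$ lies in $\Im z\le-\gamma N$, which gives the first assertion. Every solution has
\[
u(t)=W_tu(0),\qquad v(t)=W_{T-t}^\dagger v(T).
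\]

Since $|1+\omega^2|=2|\Delta/\xi|$, we have $\|\Psi\|^2\ge2(1-|\Delta/\xi|)(\|u\|^2+\|v\|^2)$. Also $\|\Psi(0)\|^2+\|\Psi(T)\|^2=2$ by \eqref{iso}. Therefore
\begin{equation}\label{ends}
2\|u(0)\|\,\|v(T)\|\le(1-|\Delta/\xi|)^{-1}.
\end{equation}
Both eigenvectors are null in the indefinite product, so only cross terms survive:
\begin{equation}\label{cross}
(\Psi,O\Psi)=2\Re\bigl[(1-\omega^2)\ip{v}{(O_0+\lambda O_1)u}\bigr].
\end{equation}
For $O=H$ the matrix element is $\ip{v(T)}{hW_Tu(0)}$. Lemma 2 and \eqref{ends} now give \eqref{energy}.

For $t\ge1$, Lemma 2 also gives
\[
\ip{u}{(H_0+aU+1)u}=\Re\ip{u}{(h+1)u}\le(1+4/\gamma)\,e^{-2\gamma Nt}\|u(0)\|^2.
\]
The same bound holds for $v$, with $T-t$ and $v(T)$. The Schwarz inequality for forms, applied in \eqref{cross}, gives \eqref{local}.
\end{proof}

The sign of the discriminant matters. If $|\xi|<|\Delta|$, the larger eigenvalue $\lambda_+$ of $Z$ is positive and its eigenvector is not null. Combined with the ground state of $H_0+\lambda_+U$, it gives a solution whose expected energy is of order $N$ for every $T$. The order $NT$ of the exponent in Lemma 2 is also the best possible for almost every $b$, as shown at the end of Appendix C.

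Theorem 2 has three further consequences. First, $W_T$ maps into $\dom h$ and so is not onto. The initial value $v(0)$ cannot be freely prescribed, and the propagator assumed in \cite{H1} does not exist, although $S$ is unitary.

Second, take three space dimensions, lattice spacing $\ell$, physical volume $\mathsf V$ and physical duration $\tau$, with fixed mass and bare couplings. Then \eqref{energy} bounds the physical energy by $C\tau^{-1}\exp(-\gamma\mathsf V\tau/\ell^4)$, uniformly for small $\ell$. The bound tends to zero as $\ell\to0$, whereas the zero-point energy of either subspace grows as $\mathsf V/\ell^4$.

Third, the cancellation does not single out the vacuum. It was suggested in \cite{H2}, Sec.~3, that observed matter occupies open channels, with real energies, while the vacuum channels are closed. In the lattice model \eqref{model}, closing the vacuum channels closes all the others, and the proposed source of gravity is exponentially small whatever matter is put in.

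\section{Further research}

Theorem 1 concerns time-independent Hamiltonians. Its proof uses functions of $H$, which commute with the evolution, and a different method will be needed for unbounded couplings that vary in time.

For the continuum model we have proved unitarity but not cancellation. The Wick-ordered interaction is unbounded below, and we do not know whether $W_t$ is then a bounded operator. The limit $\ell\to0$ above is taken at fixed bare couplings and is not a construction of a renormalized theory.

Finally, a model that cancels the energy of the vacuum while keeping that of matter must depart from the lattice form of \eqref{model}. Unequal masses, or several interactions with noncommuting coupling matrices, are natural cases to examine next.

\section*{Appendix A: Self-adjointness and the resolvent}

We prove Lemma 1. Fix $c(V)<c<c_1$. After a large constant has been added to $K$,
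\begin{equation}\label{A1}
\|V\psi\|\le c\|(K\log K)\psi\|.
\end{equation}
Further positive shifts preserve \eqref{A1}. The couplings $P_EVP_E$ satisfy it too, so all constants below are the same for $H$ and for every $H_E$.

Put $Q_E=I-P_E$ and $\rho_{\chi\psi}(E)=\|KP_E\chi\|\,\|Q_E\psi\|$. The spectral theorem gives
\[
\int_0^\infty\|KP_E\chi\|^2\frac{dE}{E^2}=\|K^{1/2}\chi\|^2,\qquad
\int_0^\infty\|Q_E\psi\|^2dE=\|K^{1/2}\psi\|^2.
\]
Hence, for $\chi,\psi\in\dom K^{1/2}$,
\begin{equation}\label{A2}
\int_e^\infty\rho_{\chi\psi}(E)\frac{dE}E\le\|K^{1/2}\chi\|\,\|K^{1/2}\psi\|.
\end{equation}
Since $\int^\infty dE/(E\log E)$ diverges, $(\rho_{\chi\psi}+\rho_{\psi\chi})\log E$ tends to zero along some sequence $E\to\infty$.

For $\psi\in\dom H$, the definition \eqref{defH} gives
\begin{equation}\label{A3}
\ip{P_E\chi}{H\psi}=\ip{P_E\chi}{(K+V)P_E\psi}-\ip{VP_E\chi}{Q_E\psi}.
\end{equation}
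By \eqref{A1}, the last term has modulus at most $c\rho_{\chi\psi}(E)\log E$. Set $\chi=\psi$, take real parts, and pass to the limit along such a sequence:
\begin{equation}\label{A4}
\Re\ip{\psi}{H\psi}=\|K^{1/2}\psi\|^2.
\end{equation}
The operator $H'=MHM$ is the realization of $K-V$. Subtracting from \eqref{A3} the conjugate of the corresponding identity for $H'$, we obtain in the same way
\begin{equation}\label{A5}
\ip{\chi}{H\psi}=\ip{H'\chi}{\psi}\qquad(\chi\in\dom H',\ \psi\in\dom H).
\end{equation}

Given $f\in\HH$, let $\psi_E=H_E^{-1}f$. Then $\|K^{1/2}\psi_E\|^2=\Re\ip{\psi_E}{f}$, so $\psi_E$ is bounded in $\dom K^{1/2}$. For $\chi\in\mathcal D$ we have $H_E^\dagger\chi\to(K-V)\chi$. Every weak limit point $\psi$ therefore satisfies $H\psi=f$. By \eqref{A4}, this $\psi$ is unique and $\|K^{1/2}\psi_E\|\to\|K^{1/2}\psi\|$, so the convergence is strong. Thus $H$ has a bounded inverse, and with \eqref{A4} this makes it m-accretive. The same is true of $H'$. By \eqref{A5} the two inverses are adjoints of each other, so $H^\dagger=H'$.

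To prove \eqref{res}, choose $\delta>0$ with $c(1+2\delta)<c_1$. Let $z=x+iy$, with $Y=|y|$ large and $0\le x\le Y/(c_1\log Y)$. Suppose that $\|\psi\|=1$ and $\|(H-z)\psi\|\le1$. Then $\|K^{1/2}\psi\|^2\le x+1$ by \eqref{A4}. By \eqref{A2} there is an $E\in[Y^{1+\delta},Y^{1+2\delta}]$ with
\[
\rho_{\psi\psi}(E)\le\frac{x+1}{\delta\log Y}.
\]
For this $E$ we also have $\|Q_E\psi\|^2\le(x+1)/E=o(1)$ as $Y\to\infty$.

On the range of $P_E$, the self-adjoint operator $iP_EVP_E$ has square at most $(c\log E)^2K^2$. The square root is operator monotone, so
\[
|\ip{P_E\psi}{VP_E\psi}|\le c(x+1)\log E .
\]
The imaginary part of \eqref{A3}, with $\chi=\psi$, now gives
\[
Y(1-o(1))\le1+c(x+1)\Bigl(1+\frac1{\delta\log Y}\Bigr)\log E
\le Y\Bigl(\frac{c(1+2\delta)}{c_1}+o(1)\Bigr).
\]
This is impossible for $Y\ge y_0$, where $y_0$ depends only on $c$, $c_1$ and $\delta$.

For such $z$, then, $H-z$ is bounded below by $1$. So is its adjoint $H'-\bar z$, and hence $\|(H-z)^{-1}\|\le1$. The same bound holds for all $x\le0$ by \eqref{A4}. Adding $2+y_0/c_1$ to $K$ yields \eqref{res}. \qed

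\section*{Appendix B: A Hamiltonian without solutions}

We prove Theorem 1(c). The example is built from a process that jumps in one direction only and is absorbed by a steep potential.

\paragraph{Definition.} Let $G(n)=(\log n)^3/n$ for $n\ge n_0=e^4$. This function decreases to zero, and $-G'(n)\sim G(n)/n$. On $0<r<e^{-n_0}$ define
\[
\nu(dr)=-G'(\log(1/r))\frac{dr}{r^2},\qquad\text{so that}\quad\int_0^rr'\,\nu(dr')=G(\log(1/r)).
\]
On $L^2(\mathbb R)$ put
\[
Lu(x)=\int[u(x)-u(x-r)]\,\nu(dr),\qquad w(x)=\exp\exp\bigl[(1+x^2)^{1/4}\bigr].
\]
Then $L=\alpha+i\beta$, where $\alpha$ and $\beta$ are the Fourier multipliers
\[
\alpha(k)=\int(1-\cos kr)\,\nu(dr),\qquad\beta(k)=\int\sin kr\,\nu(dr).
\]
With $X=\alpha+w$, we take
\[
H^{FF}=H^{BB}=X,\qquad H^{FB}=H^{BF}=i\beta .
\]

The operators $\alpha$, $L$ and $L^\dagger$ are convolutions with compactly supported distributions. For smooth $q$,
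\[
[L,q]u(x)=\int[q(x)-q(x-r)]\,u(x-r)\,\nu(dr).
\]
Minkowski's inequality gives
\begin{equation}\label{B1}
\|[L,q]u\|\le G(n_0)\|q^\sharp u\|,\qquad q^\sharp(x)=\sup_{|x'-x|\le1}|q'(x')|,
\end{equation}
and the same holds for $L^\dagger$ and $\alpha$.

Give $X$, $A=L+w$ and $L^\dagger+w$ their maximal domains in $L^2$. A smooth cutoff at distance $R$ has commutator $O(1/R)$ by \eqref{B1}. Cutting off and then mollifying shows that $C_c^\infty$ is a core for all three operators. Hence $X$ is self-adjoint with $X\ge e$, and $A$ and $A^\dagger=L^\dagger+w$ are m-accretive.

\paragraph{The logarithmic bound.} Let $n=\log|k|\to\infty$. Substitute $s=|k|r$ in the integral for $\alpha$, and use Fatou's lemma with $\int_0^\infty(1-\cos s)s^{-2}ds=\pi/2$:
\[
\alpha(k)\ge(\pi/2-o(1))\,|k|\,G(n)/n .
\]
Splitting the integral for $\beta$ at $r=1/|k|$ gives
\[
|\beta(k)|\le|k|G(n)+\int_{n_0}^n|G'(m)|\,e^m\,dm=(1+o(1))\,|k|\,G(n).
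\]
It follows that
\begin{equation}\label{B2}
|\beta(k)|\le(2/\pi+o(1))\,\alpha(k)\log(e+\alpha(k)).
\end{equation}

We must replace $\alpha$ by $X$ without changing the constant. The ratio $\log w(x')/\log w(x)$ tends to $1$ at infinity, uniformly for $|x'-x|\le1$, and $|w'|\le w\log w$. Therefore $(w^s)^\sharp\le C_{s,\delta}w^{s+\delta}$ for all $s,\delta>0$. For $u\in C_c^\infty$, positivity of $\alpha$ and \eqref{B1} give
\[
\Re\ip{wu}{\alpha u}\ge-\|w^{1/2}u\|\,\|[\alpha,w^{1/2}]u\|\ge-\tfrac14\|wu\|^2-C\|u\|^2 .
\]
Thus, on this core and hence on $\dom X$,
\begin{equation}\label{B3}
\|\alpha u\|^2+\tfrac12\|wu\|^2\le\|Xu\|^2+C\|u\|^2 .
\end{equation}

Now let $u\in\dom X^2$. As distributions,
\[
X(w^{1/2}u)=w^{1/2}Xu+[\alpha,w^{1/2}]u,\qquad X(\alpha u)=\alpha Xu-[\alpha,w]u .
\]
The right side of the first identity is in $L^2$, so $w^{1/2}u\in\dom X$. Then \eqref{B3} and $w\le X$ give $\|w^{3/2}u\|\le C\|X^{3/2}u\|$. This controls the commutator in the second identity, so $\alpha u\in\dom X$. Applying \eqref{B3} to $\alpha u$ and to $Xu$, we obtain
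\[
\|\alpha^2u\|\le\|X^2u\|+C\|X^{3/2}u\| .
\]
In particular, $\alpha^4\le(1+\delta)X^4+C_\delta$ as forms, for every $\delta>0$.

The function $F(s)=s^{1/2}\log^2(e+s^{1/4})$ is nonnegative on $[0,\infty)$. It maps the upper half-plane into itself, since there $0<\arg s^{1/2}<\pi/2$ and $0<\arg\log(e+s^{1/4})<\pi/4$. By L\"owner's theorem such a function is operator monotone \cite{SSV}. Apply it to the last form inequality. For every $\delta>0$ this gives
\[
\|\alpha\log(e+\alpha)u\|\le(1+\delta)\|(X\log X)u\|+C_\delta\|u\| .
\]
Together with \eqref{B2}, this proves $c(V)\le2/\pi$.

On the combinations $\Psi^F\pm\Psi^B$, the operator \eqref{defH} is a restriction of $A\oplus A^\dagger$. Both are m-accretive, so they are equal.

\paragraph{Decay in imaginary time.} Let $\mu=e^n$ and $R=(\log n)^2$, with $n\ge n_0$. Choose a smooth nondecreasing $q$ with $|q|\le R+2$ and $q(x)=x$ for $|x|\le R+1$. Put $k_r(x)=e^{-\mu[q(x)-q(x-r)]}\le1$. For $u\in C_c^\infty$, the inequality $2|u(x)u(x-r)|\le|u(x)|^2+|u(x-r)|^2$ gives
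\[
\Re\ip{u}{e^{-\mu q}Ae^{\mu q}u}\ge\int|u(x)|^2\Bigl\{w(x)+\int\Bigl[1-\frac{k_r(x)+k_r(x+r)}2\Bigr]\nu(dr)\Bigr\}dx .
\]
The inner integral is nonnegative. For $|x|\le R$ it equals $\int(1-e^{-\mu r})\nu(dr)\ge\mu G(n)/2$. For $|x|\ge R$ we have $w\ge\mu\ge\mu G(n)/2$. So the conjugated operator has real part at least $\mu G(n)/2$. Undoing the bounded conjugation,
\[
\|e^{-sH}\|=\|e^{-sA}\|\le\exp\bigl\{e^n\bigl[2(R+2)-sG(n)/2\bigr]\bigr\}.
\]
Fix any $j>0$ and take $n=js$. The square bracket becomes $2\log^2n+4-(\log^3n)/(2j)$. Hence
\begin{equation}\label{B4}
\|e^{-sH}\|\le\exp(-e^{js})\qquad\text{for all sufficiently large }s .
\end{equation}

\paragraph{Absence of solutions.} Let $\Psi$ be a solution on $[0,T]$ and let $\chi\in\HH$. The function
\[
f(s+it)=\ip{\chi}{e^{-sH}\Psi(t)}
\]
is bounded and continuous on the half-strip $s\ge0$, $0\le t\le T$. It is holomorphic inside, because $\partial_tf=i\partial_sf$.

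For $m>0$, multiply $f(z)$ by $\exp[me^{\pi(z-iT/2)/T}]$. This factor has modulus $1$ on the horizontal sides and at most $e^m$ on the vertical side. By \eqref{B4} with $j>\pi/T$, the product tends to zero as $s\to\infty$. The maximum principle gives
\[
|f(s+iT/2)|\le\exp\bigl[m(1-e^{\pi s/T})\bigr]\sup|f| .
\]
Letting $m\to\infty$ shows that $f$ vanishes on the middle line, and hence everywhere. Thus $\Psi=0$. Part (b) of Theorem 1 now forces $c(V)=2/\pi$. \qed

\section*{Appendix C: Decay on the lattice}

We prove Lemma 2 by rotating the fields through a time-dependent angle that vanishes at both ends of the interval. The rotation leaves $W_T$ unchanged but makes the kinetic energy absorptive, so that the uncertainty principle can be applied at each site.

We use Lions's theorem (\cite{LM}, Ch.~3) in the following form. Let $h(t)$ be bounded forms on $\mathcal V$, continuous in $t$, and suppose that for some $\delta>0$
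\begin{equation}\label{C1}
-\Im\ip{\chi}{h(t)\chi}\ge\delta\|\chi\|_{\mathcal V}^2-C\|\chi\|^2 .
\end{equation}
Then $\chi\mapsto\bigl(i\dot\chi-h(t)\chi\bigr)\oplus\chi(0)$ is an isomorphism from $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$ onto $L^2(0,T;\mathcal V')\oplus L^2(\mathbb R^N)$. The first space embeds continuously in $C([0,T];L^2)$. In particular, forms depending holomorphically on parameters have a holomorphic propagator.

\paragraph{The rotation.} Let
\[
\theta(t)=\gamma\sin^2(\pi t/T),\qquad D=\tfrac12(\phi\cdot\Pi+\Pi\cdot\phi).
\]
We have $\theta\le1/9$ and, since $T\ge1$, $\dot\theta^2\le4\pi^2\gamma\theta$. Fix $0<\epsilon<1/4$. Let $h_\epsilon$ be $h$ with $\Pi^2$ replaced by $e^{-i\epsilon}\Pi^2$, and let $W_t^\epsilon=e^{-ith_\epsilon}$. For complex $\sigma$ and $z$ define
\[
h(t;\sigma,z)=(1+z\theta)\Bigl[\tfrac12e^{-i\epsilon-2\sigma\theta}\Pi^2+\tfrac12e^{2\sigma\theta}\phi\cdot\Omega\phi+\lambda e^{4\sigma\theta}U\Bigr]-\sigma\dot\theta D .
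\]
Consider the two compact sets of parameters
\[
\{\sigma\in[0,i],\ z\in[-\tfrac12,\tfrac12]\}\qquad\text{and}\qquad\{\sigma=i,\ |z|\le\tfrac12\}.
\]
On both, the coefficient of $U$ in $-\Im h(t;\sigma,z)$ is at least $b-9|\lambda|\theta/2\ge b/2$. The coefficient of $\Pi^2$ is at least $\epsilon/4$ on the first set. On the second it is at least
\[
\tfrac12[\sin(2\theta+\epsilon)-\theta/2]\ge\theta/2+\epsilon/4 .
\]
The forms $\phi\cdot\Omega\phi$ and $D$ have relative bound zero with respect to $\Pi^2+U$. So \eqref{C1} holds near both sets, and the propagator $F(\sigma,z)$ from $0$ to $T$ is holomorphic there.

Let $z\in[-\frac12,\frac12]$, and let $\sigma$ be real and small. Since $e^{isD}$ dilates $\phi$ by $e^s$, the solution with initial value $u$ is
\[
\chi(t)=e^{i\sigma\theta(t)D}\,W^\epsilon_{\tau(t)}u,\qquad\tau(t)=\int_0^t(1+z\theta)\,dt'.
\]
As $\theta(T)=0$, its final value is independent of $\sigma$. Analytic continuation along $[0,i]$ gives
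\begin{equation}\label{C2}
F(i,z)=W^\epsilon_{T(1+\gamma z/2)}\qquad(-\tfrac12\le z\le\tfrac12).
\end{equation}

\paragraph{The estimate.} Take $\sigma=i$ and any complex $z$ with $|z|\le1/2$. In $-\Im h(t;i,z)$ the harmonic term is at least $-2\kappa\gamma\phi^2$. The dilation term obeys
\[
|\dot\theta\ip{\chi}{D\chi}|\le|\dot\theta|\,\|\Pi\chi\|\,\|\phi\chi\|\le\tfrac14\theta\|\Pi\chi\|^2+4\pi^2\gamma\|\phi\chi\|^2 .
\]
Therefore
\begin{align*}
-\Im h(t;i,z)&\ge\sum_{j=1}^N\Bigl[\tfrac14\theta\Pi_j^2-B\gamma\phi_j^2+\tfrac12b\phi_j^4\Bigr]\\
&\ge\sum_{j=1}^N\Bigl[\tfrac14\theta\Pi_j^2+B\gamma\phi_j^2-2B^2\gamma^2/b\Bigr]\\
&\ge N\Bigl[\tfrac12\gamma\sqrt B\,\sin(\pi t/T)-2B^2\gamma^2/b\Bigr].
\end{align*}
The second line uses $(\phi_j^2-2B\gamma/b)^2\ge0$, and the third uses the ground-state energy of the harmonic oscillator. By \eqref{gamma}, the time average of the last bracket is
\[
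\frac{\gamma\sqrt B}{\pi}-\frac{2B^2\gamma^2}{b}\ge\frac{\gamma\sqrt B}{2\pi}\ge\gamma .
\]
Integrating $\frac{d}{dt}\|\chi\|^2=2\Im\ip{\chi}{h(t;i,z)\chi}$, we get $\|F(i,z)\|\le e^{-\gamma NT}$ on the disk $|z|\le1/2$. By \eqref{C2}, the value at $z=0$ and Cauchy's estimate for the derivative there give
\[
\|W_T^\epsilon\|\le e^{-\gamma NT},\qquad\tfrac12\gamma T\,\|h_\epsilon W_T^\epsilon\|\le2e^{-\gamma NT}.
\]

Finally let $\epsilon\to0$. The forms $h_\epsilon$ converge to $h$ in norm on $\mathcal V$, and their real parts are uniformly coercive because $a>0$. Hence the resolvents converge, and $W_t^\epsilon\to W_t$ strongly by the Trotter--Kato theorem (\cite{Kato}, Ch.~IX). This gives the first bound of Lemma 2. It also shows that $t\mapsto W_tu$ is Lipschitz on $[T,\infty)$, with constant $4e^{-\gamma NT}\|u\|/(\gamma T)$. In a Hilbert space a Lipschitz orbit lies in the domain of the generator, and the second bound follows. \qed

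\paragraph{The order of the exponent.} Fix $a>0$ and put
\[
\gamma_N(b)=-\lim_{T\to\infty}(NT)^{-1}\log\|W_T\| .
\]
Let $\psi_0$ be the normalized ground state of $H_0+aU$, and $E_0$ its energy. A product trial state gives $a\ip{\psi_0}{U\psi_0}\le E_0\le CN$, where $C$ depends only on $a$ and $\kappa$. The function
\[
f(s)=\ip{\psi_0}{\exp\{-T[s(H_0+aU-E_0)+U]\}\psi_0}
\]
is holomorphic and bounded by $1$ for $\Re s>0$. By the same convergence theorem it is continuous up to $s=iy$, $y\ne0$. There $|f(iy)|\le\|W_{T|y|}\|$, with $W$ evaluated at $b=1/|y|$. Jensen's inequality and the Poisson inequality for bounded holomorphic functions give
\[
-T\ip{\psi_0}{U\psi_0}\le\log f(1)\le\int_{-\infty}^\infty\frac{\log|f(iy)|}{\pi(1+y^2)}\,dy .
\]
Divide by $-NT$, let $T\to\infty$ using Fatou's lemma, and substitute $b=1/|y|$:
\[
\frac2\pi\int_0^\infty\frac{\gamma_N(b)}{b\,(1+b^2)}\,db\le\frac{\ip{\psi_0}{U\psi_0}}N\le\frac Ca .
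\]
By Fatou's lemma again, $\liminf_{N\to\infty}\gamma_N(b)$ is finite for almost every $b$. For those $b$ the factor $N$ in Lemma 2 cannot be replaced by one that grows faster.

\begin{thebibliography}{99}
\bibitem{H1} G.~E.~Hahne, J.~Phys.~A \textbf{35}, 7101 (2002); arXiv:quant-ph/0404103.
\bibitem{H2} G.~E.~Hahne, in \emph{Frontiers of Time}, edited by D.~P.~Sheehan (AIP, 2006), pp.~44--61; arXiv:gr-qc/0611098.
\bibitem{AI} T.~Ya.~Azizov and I.~S.~Iokhvidov, \emph{Linear Operators in Spaces with an Indefinite Metric} (Wiley, 1989).
\bibitem{LS} M.~Langer and M.~Strauss, J.~Spectr.~Theory \textbf{7}, 137 (2017).
\bibitem{LT} H.~Langer and C.~Tretter, J.~Math.~Anal.~Appl.~\textbf{494}, 124597 (2021).
\bibitem{Beals} R.~Beals, J.~Funct.~Anal.~\textbf{34}, 1 (1979).
\bibitem{Kar} I.~M.~Karabash, \emph{Abstract kinetic equations with positive collision operators}, arXiv:0708.2510.
\bibitem{dL} R.~deLaubenfels, Semigroup Forum \textbf{42}, 83 (1991).
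\bibitem{dLW} R.~deLaubenfels and S.~Wang, Proc.~Amer.~Math.~Soc.~\textbf{126}, 3271 (1998).
\bibitem{Beu} A.~Beurling, J.~Funct.~Anal.~\textbf{6}, 387 (1970).
\bibitem{AC} J.~Aguilar and J.~M.~Combes, Commun.~Math.~Phys.~\textbf{22}, 269 (1971).
\bibitem{Sch} J.~H.~Schenker, \emph{Estimating complex eigenvalues of non-self-adjoint Schr\"odinger operators via complex dilations}, arXiv:1007.3552.
\bibitem{ABM} V.~Arnaiz, J.-F.~Bony, and L.~Michel, \emph{Semiclassical Schr\"odinger operators with purely imaginary potential}, arXiv:2607.07301.
\bibitem{LOY} S.~Lawrence, H.~Oh, and Y.~Yamauchi, \emph{Lattice scalar field theory at complex coupling}, arXiv:2205.12303.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd edition (Springer, 1976).
\bibitem{GJ} J.~Glimm and A.~Jaffe, Phys.~Rev.~\textbf{176}, 1945 (1968); B.~Simon and R.~H{\o}egh-Krohn, J.~Funct.~Anal.~\textbf{9}, 121 (1972).
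\bibitem{SSV} R.~L.~Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd edition (de Gruyter, 2012).
\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I (Springer, 1972).
\end{thebibliography}
\end{document}
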